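\documentclass[pre,twoside,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\const}{\mathrm{const}}

\begin{document}

\title{Shape dependence of the exponent in packing-limited growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the size distribution exponent $\alpha$ of two-dimensional packing-limited growth depends on the shape of the growing objects. Earlier evidence came from simulation and approximate scaling theory. Our bounds are proved, and hold with probability one. For a star-shaped object of unit outer radius, area $\rho$ and perimeter $\sigma$, we show that $3-\alpha$ lies between absolute constant multiples of $\rho/\ln(4\sigma)$ and $\rho$. Both ends are attained. For convex objects $3-\alpha$ is of order $\rho$. For slender objects made of $n$ crossed rectangles of aspect ratio $a$ it is of order $n/(a\ln 2n)$, where the scaling theory predicts $1/a$. We also prove an explicit upper bound on $\alpha$ that is stronger than the scaling estimate for every rectangle with $a\ge1.76$.
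\end{abstract}

\maketitle

\section{Introduction}

In packing-limited growth, objects are seeded at random and expand until they touch a neighbor~\cite{manna,abk,dw1}. The frequency of objects of size $r$ behaves as $r^{-\alpha}$, and the pore space left by $N$ objects decays as $N^{-\beta}$. Dodds and Weitz~\cite{dw2} simulated the process for rectangles and for crosses and stars built from them. They found that $\alpha$ rises from $2.564$ for disks toward $3$ for slender objects, and they gave a heuristic scaling estimate $\hat\alpha$ which they argued to be an upper bound. Here, we prove that the exponent depends on shape and find the law of that dependence.

The later work known to us is also numerical or approximate. Delaney, Hutzler and Aste~\cite{dha} simulated polygons and ellipses, and related the scaling to the length that constrains a grain's growth. Auclair~\cite{auclair} developed an accurate mean-field theory for spheres. None of these studies bounds $\alpha$ from below, and such a bound is needed to separate one shape from another. The difficulty is that a slender object may find a long gap in an otherwise crowded packing. We control these gaps by measuring the pairs of points that can see each other through the pore space.

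In section~\ref{s:objects} we define the objects and the exponents. In section~\ref{s:bounds} we state and derive the bounds, leaving three geometric estimates to Appendices~\ref{a:excl}, \ref{a:block} and~\ref{a:spoke}. We compare the bounds with published measurements in section~\ref{s:num} and conclude in section~\ref{s:end}.

\section{Objects and exponents considered}
\label{s:objects}

An object $K$ is a convex body or a polygon, with its seed at the origin. It is star-shaped in the sense that $rK$ lies in the interior of $K$ for $0\le r<1$. We scale $K$ so that its farthest point is at distance 1 from the seed. We write $\rho$ for its area, $\sigma$ for its perimeter, $\sigma_*$ for the perimeter of its convex hull, and $r_K>0$ for the radius of a disk about the seed contained in $K$. Thus $2<\sigma_*\le\sigma$.

The $2n$-spoke object is the union of $n$ congruent, concentric rectangles of aspect ratio $a$, turned through multiples of $\pi/n$ and seeded at the center. These and all the other shapes of~\cite{dw2} are objects in our sense.

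We pack the unit square with periodic boundary conditions. The occupied set $O$ starts as a finite union of convex bodies that does not fill the square. Its complement is the pore space, of area $\Phi$, and a set is \emph{free} if it lies in the pore space. At each step a seed $z$ is chosen uniformly in the pore space and an angle $\theta$ uniformly in $[0,2\pi)$. We then add $z+RK_\theta$, where $K_\theta$ is the rotated object and $R$ is the size at which it first meets $O$. To prevent self-overlap, growth also stops at size $1/4$. Almost surely no step fills the pore space exactly.

Let $d(x)$ be the distance from $x$ to $O$. Every component of $O$ has diameter at least some fixed $d_0>0$, since each new object touches an old one or has size $1/4$. Hence
\begin{equation}
\label{e:loop}
\parbox{0.8\columnwidth}{a free closed curve of diameter less than $d_0$ encloses only pore space.}
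\end{equation}

Fix a length $r_0\ll d_0$. Any small square that is free receives the next seed with probability at least its area. So after finitely many steps every cell of a fine grid meets $O$, and from then on $R<r_0/2$ for every seed and angle. We restart the count at that time, which changes no exponent. We then always have
\begin{equation}
\label{e:dR}
r_KR\le d(z)\le R .
\end{equation}

Let $\Phi_N$ be the pore area after $N$ steps and $\mathcal N(r)$ the number of objects of size at least $r$. We define $\beta_-\le\beta_+$ as the lower and upper limits of $-\ln\Phi_N/\ln N$. Likewise, $\alpha_-\le\alpha_+$ are the lower and upper limits of $1+\ln\mathcal N(r)/\ln(1/r)$ as $r\to0$. We neither assume nor prove that the upper and lower values agree.

Angle brackets denote the average over the next seed and angle, given the packing so far. Primes on $\Phi$ and similar quantities denote their values after that step. The letters $c$ and $C$ are positive absolute constants. Constants written as ``const'' or $O(\cdot)$ may depend on $K$ and on the realization, but not on $N$. We use repeatedly that a nonnegative supermartingale is almost surely bounded.

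\section{Scaling bounds}
\label{s:bounds}

We prove three results, each with probability one.

First, let $q=4\pi\rho/(\sigma\sigma_*)$. Put $\mu=1/3$ if $K$ is convex, and otherwise let $\mu=0.322\ldots$ be the real root of $3\mu^2=(1-\mu)^3$. Then
\begin{equation}
\label{e:R1}
\beta_-\ge\frac{\mu q}{2+\mu q},\qquad \alpha_+\le3-\frac{\mu q}{1+\mu q}.
\end{equation}

Second, for every object,
\begin{equation}
\label{e:R2}
\frac{c\rho}{\ln(4\sigma)}\le3-\alpha_+\le3-\alpha_-\le C\rho .
\end{equation}
A convex object has $\sigma\le2\pi$, so for all convex objects $3-\alpha_\pm$ is comparable to area divided by squared diameter. If $K$ is convex and symmetric about its seed, then as $\rho\to0$,
\begin{equation}
\label{e:R2b}
\frac{\pi}{24}-o(1)\le\frac{\beta_-}{\rho}\le\frac{\beta_+}{\rho}\le\frac{8}{\pi}+o(1).
\end{equation}

Third, for $2n$-spoke objects with any $n\ge1$ and $a\ge Cn$,
\begin{equation}
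\label{e:R3}
\frac{c\,n}{a\ln 2n}\le\beta_-\le\beta_+\le\frac{C\,n}{a\ln 2n},
\end{equation}
and the same bounds hold for $3-\alpha_\pm$. The logarithm in equation~(\ref{e:R2}) therefore cannot be removed.

\subsection{Perimeter and pore space}
\label{s:perim}

We begin from the idea of Dodds and Weitz~\cite{dw1} that the chance of a small insertion is set by the perimeter already laid down. Put $L_N=L_0+\sigma\sum_{i\le N}R_i$. We show in Appendix~\ref{a:excl} that, for a suitable constant $L_0$ and all $s\ge0$,
\begin{equation}
\label{e:cdf}
\Pr(R\le s)\le\lambda s,\qquad \lambda=\frac{\sigma_*L}{2\pi\Phi}.
\end{equation}
For convex $K$ we show further that the density of $R$ is at most $\lambda$.

Let $X=\lambda R$. We use $\Pr(X>s)\le1$ for $s<\mu$ and $\Pr(X>s)\ge1-s$ for $\mu<s<1$. For nonconvex $K$ this gives
\begin{align*}
\avg{X^2-2\mu X}&=\int_0^\infty2(s-\mu)\Pr(X>s)\,ds\\
&\ge-\mu^2+(1-\mu)^3/3=0 .
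\end{align*}
For convex $K$, note that among densities on $[0,\infty)$ bounded by 1, the uniform density on $[0,1]$ minimizes $\avg{(X-1/3)^2}$, with value $1/9$. In both cases $\avg{R^2}\ge2\mu\avg R/\lambda$. With $b=\mu q$, this reads
\begin{equation}
\rho\avg{R^2}/\Phi\ge b\,\sigma\avg R/L .
\end{equation}
The isoperimetric inequality gives $b\le1$, so
\[
\frac{\Phi'L'^b}{\Phi L^b}
=\Big(1-\frac{\rho R^2}{\Phi}\Big)\Big(1+\frac{\sigma R}{L}\Big)^b
\le1-\frac{\rho R^2}{\Phi}+\frac{b\sigma R}{L}.
\]
Hence $\Phi L^b$ is a supermartingale and is bounded.

Call a step \emph{large} if $R\ge1/(2\lambda)$. By equation~(\ref{e:cdf}), each step is large with conditional probability at least $1/2$. By the strong law for martingales, at least $N/3$ of the first $N$ steps are large once $N$ is big enough. A large step raises $L^2$ by at least $\sigma L/\lambda\ge2\pi\Phi$, so $L_N^2\ge2N\Phi_N$. It follows that
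\begin{equation}
\Phi_N=O(N^{-b/(2+b)}),
\end{equation}
which is the first inequality in equation~(\ref{e:R1}).

\subsection{Relation between the exponents}

The objects added after step $N$ have total area at most $\Phi_N$, so $\mathcal N(r)\le N+\Phi_N/(\rho r^2)$. Optimizing over $N$,
\begin{equation}
\label{e:aplus}
\alpha_+\le1+\frac{2}{1+\beta_-}.
\end{equation}
This completes the proof of equation~(\ref{e:R1}).

For the converse, suppose that $\Phi_N=O(N^{-\gamma})$ with $0\le\gamma<1$. The Cauchy--Schwarz inequality, applied to dyadic blocks of steps, gives $L_N=O(N^{(1-\gamma)/2})$. The large steps supply $N/3$ objects of size at least $\pi\Phi_N/(\sigma_*L_N)$. So if $\beta_+<1$,
\begin{equation}
\label{e:aminus}
\alpha_-\ge1+\frac{2}{1+2\beta_+-\beta_-}\ge3-4\beta_+ .
\end{equation}
When $\beta_-=\beta_+<1$, we recover the relation $\alpha=1+2/(1+\beta)$ used in~\cite{dw1,dw2}.

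We record one more consequence. By equations~(\ref{e:dR}) and~(\ref{e:cdf}), $d\ge r_K/(2\lambda)$ on at least half of the pore space. Since $L_N=O(N^{1/2})$, for each $s>0$ we have
\begin{equation}
\label{e:dlow}
\int d^s\ge\const\times\Phi_N^{1+s}N^{-s/2}.
\end{equation}
Integrals of powers of $d$ are always over the pore space.

\subsection{Objects with long perimeter}

When $\sigma$ is large, equation~(\ref{e:R1}) is wasteful, because the perimeter of a new object crowds only its own neighborhood. We therefore follow $Z=\int d^{-\delta}$, where $0<\delta\le1/\ln(4\sigma)<1/2$. This integral is finite because $O$ is a finite union of convex bodies.

Let the new object have seed $z$ and size $R$, and let $d_1$ be the distance to it, so that $d'=\min(d,d_1)$. The contact point is within $R$ of $z$. On the disk of radius $3R$ about $z$, both $d$ and $d_1$ are therefore at most $4R$. The covered area removes at least $\rho R^2(4R)^{-\delta}$ from $Z$. At other points of the disk, $d^{-\delta}$ increases by at most $d_1^{-\delta}-(4R)^{-\delta}$. The net change within the disk is thus at most $4^{-\delta}R^{2-\delta}(G-\rho)$, where
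\[
G=\int_{|x|<3,\ x\notin K}\Big[\Big(\frac{4}{\mathrm{dist}(x,K)}\Big)^\delta-1\Big]dx .
\]
The part of this region within distance $s$ of $K$ has area at most $9\pi$. By equation~(\ref{e:kin}) with a disk for $H$, the area is also at most $\sigma s+\pi s^2$, which is at most $2\sigma s$ for $s\le1/\sigma$. Using $(4\sigma)^\delta\le e$, we find
\begin{align*}
G&\le\int_0^4\delta\,(4/s)^\delta\min(2\sigma s,9\pi)\,\frac{ds}{s}\\
&\le4e\delta+9\pi e\,\delta\ln(4\sigma).
\end{align*}

Now take a point $x$ at distance $\ell>3R$ from $z$. Here $d_1>2\ell/3$ and $d<4\ell/3$. So $d(x)$ can change only if $\ell<3d(x)/2$, and it then falls by less than a factor of 2. The increase in $d(x)^{-\delta}$ is at most $\delta\,d(x)^{-\delta}$, and it occurs with probability at most $9\pi d(x)^2/(4\Phi)$. Integrating over $x$ and using $d\le R$, we obtain
\[
\avg{Z'-Z}\le\Big[4^{-\delta}(G-\rho)+\frac{9\pi}{4}\delta\Big]\avg{R^{2-\delta}}.
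\]

Choose $\delta=c\rho/\ln(4\sigma)$ with $c$ small. The bracket is then at most $-\rho/4$. So $Z$ is bounded, and the sum of $\avg{R^{2-\delta}}$ over all steps is finite. The sequence $\int d^{2-\delta}$ is nonincreasing and is at most $\avg{R^{2-\delta}}$, so it is $O(1/N)$. By H\"older's inequality,
\begin{equation}
\label{e:loglow}
\Phi_N\le Z^{1-\delta/2}\Big(\int d^{2-\delta}\Big)^{\delta/2}=O(N^{-\delta/2}).
\end{equation}
Thus $\beta_-\ge\delta/2$. With equation~(\ref{e:aplus}), this proves the left side of equation~(\ref{e:R2}).

\subsection{Lines of sight}
\label{s:sight}

Since $\alpha_-\ge1$, the right side of equation~(\ref{e:R2}) needs proof only for small $\rho$. From here on we assume $\rho\le1/6000$.

Let $W$ be the measure of ordered pairs of points joined by a free segment of length at most $r_0$. Define
\[
w=W/\Phi^2,\qquad u=1-\Phi'/\Phi,\qquad v=1-W'/W ,
\]
so that $u=\rho R^2/\Phi$. The interior of a new object contains a segment of length $R$ issuing from its seed, and a disk of radius $r_KR$. Both were free before the step. The segment gives $W\ge\pi\Phi\avg{R^2}$, on integrating in polar coordinates. The disk gives $W\ge(\pi r_K^2R^2)^2$. Hence
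\begin{equation}
\label{e:u}
\avg u\le\frac{\rho w}{\pi},\qquad u\le\frac{\rho\sqrt w}{\pi r_K^2}.
\end{equation}
The main geometric estimate, proved in Appendix~\ref{a:block}, is
\begin{equation}
\label{e:v}
\avg v\ge c_1w,\qquad c_1=1/3000 .
\end{equation}
The constant does not involve $\rho$. A slender object covers little area, but it blocks lines of sight as well as any other.

We first show that $w\to0$. We have
\[
\frac1{w'}=\frac{(1-u)^2}{(1-v)w}\ge\frac{1+v-4u}{w}.
\]
The right side is at most $2/w$, and its mean is at least $1/w+c_2$, where $c_2=c_1-4\rho/\pi>0$. For any $B$, the bounded process $\min(1/w,2B)$ therefore drifts upward by at least $c_2$ per step while $1/w<B$. So $1/w$ reaches $B$ in finite time.

Next take $w_*$ so small that $w\le w_*$ forces $(1-u)^{-2}\le1+3u$, as equation~(\ref{e:u}) allows. Then $\avg{w'/w}\le1-\avg v+3\avg u\le1$, so $w$ is a supermartingale until it exceeds $w_*$. Starting from the first time that $w\le\epsilon w_*$, the probability that it ever exceeds $w_*$ is at most $\epsilon$. Since $\epsilon$ and $w_*$ are arbitrarily small, $w\to0$ almost surely.

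This yields a comparison principle. Suppose that $Y>0$ is a nonincreasing function of the packing as it evolves, and that $0<p<p_0$. Then
\begin{equation}
\label{e:comp}
\avg{1-Y'/Y}\ge p_0\avg u\ \ \Longrightarrow\ \ Y=O(\Phi^p).
\end{equation}
Indeed, when $w$ is below a suitable threshold we have $(1-u)^{-p}\le1+p_0u$. So $Y/\Phi^p$, started at any given step and stopped when $w$ exceeds the threshold, is a supermartingale. For some starting step it is never stopped.

We apply this with $Y=W$ and $p_0=\pi c_1/\rho>6$. By equation~(\ref{e:dlow}),
\begin{equation}
\label{e:Wlow}
W\ge\pi\int d^2\ge\const\times\Phi_N^3/N .
\end{equation}
Thus $\Phi_N^{p-3}\ge\const/N$ for every $p<p_0$, and
\begin{equation}
\label{e:bplus}
\beta_+\le\frac1{p_0-3}\le2000\,\rho .
\end{equation}
With equation~(\ref{e:aminus}), this completes equation~(\ref{e:R2}).

If $K$ is convex and symmetric, the segment extends a distance $R$ to both sides of the seed. This gives $W\ge4\pi\Phi\avg{R^2}$, and so $\avg u\le\rho w/(4\pi)$. Appendix~\ref{a:block} shows that we may then take $c_1=1/32-o(1)$ as $\rho\to0$. So $p_0=[\pi/8-o(1)]/\rho$, which gives the right side of equation~(\ref{e:R2b}). The left side follows from equation~(\ref{e:R1}), because $\sigma\to4$.

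\subsection{Many spokes}

For a $2n$-spoke object with $a\ge Cn$, the outer halves of the arms are disjoint. So $n/a\le\rho\le4n/a$, while $\sigma\le8n$. The lower bound in equation~(\ref{e:R3}) now follows from equation~(\ref{e:loglow}). For $n\le2$ the upper bound follows from equation~(\ref{e:bplus}).

For $n\ge3$, put $\eta=1/\ln n<1$ and $Q=\int d^\eta$. Suppose that the seed $z$ has $d(z)=s$. The spokes then have length more than $s/2$. On the disk of radius $s/2$ about $z$, we have $d\ge s/2$ before the step and $d'\le(s/2)(\pi/2n)$ after it. Since $(\pi/2n)^\eta\le e^{-1/2}$, the step lowers $Q$ by at least $cs^{2+\eta}$. Increasing functions of $d$ are positively correlated, so
\begin{equation}
\label{e:Q}
\avg{1-Q'/Q}\ge\frac{c\int d^{2+\eta}}{\Phi\int d^\eta}\ge\frac{c}{\Phi^2}\int d^2 .
\end{equation}

An object can be much larger than $d(z)$ if its spokes slip between obstacles. We show in Appendix~\ref{a:spoke} that this is rare, in the sense that
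\begin{equation}
\label{e:spoke}
\Phi\avg{R^2}\le C\Big(\int d^2+\frac Wn\Big).
\end{equation}
Take $Y=QW^\eta$. Then $1-Y'/Y$ is at least the larger of $1-Q'/Q$ and $\eta v$. Since $\eta\ge1/n$, equations~(\ref{e:v}), (\ref{e:Q}) and~(\ref{e:spoke}) give
\[
\avg{1-Y'/Y}\ge\frac{c}{\Phi^2}\Big(\int d^2+\eta W\Big)\ge\frac c\rho\avg u .
\]
By equation~(\ref{e:comp}), $Y=O(\Phi^p)$ with $p=c/\rho$ for a smaller $c$, and $p\ge10$ when $a/n$ is large enough. On the other hand, equations~(\ref{e:dlow}) and~(\ref{e:Wlow}) give $Y\ge\const\times\Phi_N^5N^{-3\eta/2}$. Therefore
\begin{equation}
\beta_+\le\frac{3\eta}{2(p-5)}\le\frac{C\rho}{\ln n}.
\end{equation}
This proves equation~(\ref{e:R3}). Equations~(\ref{e:aplus}) and~(\ref{e:aminus}) transfer the bounds to $3-\alpha_\pm$.

\section{Comparison with numerical results}
\label{s:num}

\begin{table}[t]
\begin{tabular*}{\columnwidth}{l@{\extracolsep{\fill}}ccc}
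\hline\hline
object & measured $\beta$ & $\hat\beta$ & proved bound\\
\hline
disk & 0.278 & $1/7$ & $1/7$\\
square & 0.223 & 0.1429 & 0.1157\\
rectangle ($a=2$) & 0.207 & 0.1000 & 0.1042\\
rectangle ($a=5$) & 0.145 & 0.0526 & 0.0677\\
rectangle ($a=10$) & 0.094 & 0.0294 & 0.0414\\
rectangle ($a=20$) & 0.055 & 0.0156 & 0.0231\\
rectangle ($a=50$) & 0.0242 & 0.0065 & 0.0099\\
rectangle ($a=100$) & 0.0125 & 0.0033 & 0.0051\\
cross ($a=10$) & 0.074 & 0.0307 & 0.0316\\
cross ($a=100$) & 0.009 & 0.0033 & 0.0035\\
\hline\hline
\end{tabular*}
\caption{The pore space exponent. The measured values and the heuristic lower bounds $\hat\beta$ are quoted from~\cite{dw2}. The last column is the lower bound of equation~(\ref{e:R1}), rounded down.}
\label{t:beta}
\end{table}

The scaling estimate of~\cite{dw2} can be written as $\hat\beta=\hat q/(6+\hat q)$. Here $\hat q$ is our $q$ with the hull perimeter replaced by $2\pi r$, where $r$ is the size convention of that paper (half the long side of a rectangle). For disks, equation~(\ref{e:R1}) proves exactly this estimate. For rectangles, $q=\pi a/(a+1)^2$, and the proved bound is stronger whenever $a>2/(\pi-2)\simeq1.752$. It is also stronger for crosses with $a\ge6$. Examples are given in Table~\ref{t:beta}.

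Our bound falls short of $\hat\beta$ for four of the shapes in~\cite{dw2}. These are the square, the eight-pointed star, the cross with $a=3$ and the six-spoke object with $a=10$.

For long rectangles, equation~(\ref{e:R2b}) becomes
\begin{equation}
\pi/6-o(1)\le a\beta_\pm\le32/\pi+o(1).
\end{equation}
The scaling theory gives $a\hat\beta\to1/3$, which is outside this window. The measured values $a\beta=1.21$ and $1.25$, at $a=50$ and $100$, are inside it.

For slender spoke objects, $\hat\beta\simeq1/(3a)$ whatever the value of $n$. Equation~(\ref{e:R3}) shows that this is too small by an unbounded factor of order $n/\ln n$. The simulations found a larger $\alpha$ for crosses than for rectangles of the same aspect ratio. That trend cannot continue, since sufficiently many slender spokes give a smaller $\alpha$ than the rectangle does.

\section{Concluding remarks}
\label{s:end}

We have proved that the exponent of packing-limited growth is not universal. Every object has $\alpha_+<3$, yet $\alpha_-\to3$ as $\rho\to0$, so rectangles alone supply infinitely many distinct exponents. The controlling quantity is the fraction of its outer disk that an object fills, and perimeter enters at most logarithmically. Our constants are not sharp, and we have not shown that $a\beta$ converges for rectangles. The lower bounds on $\alpha$ rely on equation~(\ref{e:loop}), and so are special to two dimensions.

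\appendix

\section{Area excluded by a packing}
\label{a:excl}

Fix $\theta$ and let $H$ be the convex hull of $-K_\theta$. For $0\le s<t\le r_0$, define $g(U)=|U+tH|-|U+sH|$, where $+$ is the Minkowski sum and $|\cdot|$ is area. When $s=0$, the seeds with $R\le t$ have area at most $g(O)$. For convex $K$ and any $s$, the seeds with $s<R\le t$ have area exactly $g(O)$.

Suppose that we add an object $K_1$ of size $R_1$ which touches $O$ at $x_0$. Let $U=(O+sH)\cap(K_1+sH)$. The set $(O+tH)\cap(K_1+tH)$ contains $U+(t-s)H$. By inclusion and exclusion,
\[
g(O\cup K_1)\le g(O)+g(K_1)-\big(|U+(t-s)H|-|U|\big).
\]
Since $U$ contains $x_0+sH$, the Brunn--Minkowski inequality bounds the last term from below by
\[
2(t-s)\sqrt{|U||H|}+(t-s)^2|H|\ge(t^2-s^2)|H| .
\]
All the sets involved in this step are small enough to be treated as planar.

We now use Blaschke's kinematic formula~\cite{santalo}. For two simply connected polygons or convex bodies with areas $F_1,F_2$ and perimeters $P_1,P_2$, it states that the Euler characteristic of their intersection, integrated over translations and averaged over rotations of one of them, is $F_1+F_2+P_1P_2/(2\pi)$. A nonempty intersection has no holes, so its Euler characteristic is at least 1. Writing a bar for the average over $\theta$, we get
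\begin{equation}
\label{e:kin}
\overline{|K_1+tH|}\le|K_1|+\frac{\sigma R_1\sigma_*t}{2\pi}+t^2|H|,
\end{equation}
with equality if $K_1$ is convex.

The quadratic terms cancel. So if $s=0$ or $K$ is convex, the new object raises $\overline{g(O)}$ by at most $(t-s)\sigma_*\sigma R_1/(2\pi)$. The initial set is a finite union of convex bodies and $g$ is subadditive, so initially $\overline{g(O)}\le(t-s)\sigma_*L_0/(2\pi)$ for some $L_0$. By induction $\overline{g(O)}\le(t-s)\lambda\Phi$. Since $R<r_0$, this proves equation~(\ref{e:cdf}) and the density bound.

\section{Blocking of free segments}
\label{a:block}

Visible pairs in simply connected sets were studied by Cabello \emph{et al.}~\cite{cabello} and Balko \emph{et al.}~\cite{balko}. The latter proved that their measure is at most 180 times the area of the set times the area of its largest convex subset. We borrow their idea of rooting the set and charging each pair to one of its ends. Their bound would cost us a logarithm, so we work with a blocking rate in place of the largest convex subset.

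For a free segment $I$, let $k(I)$ be the area of the set of seeds whose object would meet $I$, averaged over $\theta$. Then
\begin{equation}
\label{e:vk}
\avg v=\frac1{\Phi W}\int k(I),
\end{equation}
where the integral is over the pairs counted in $W$.

Cut the pore space along a square grid whose cells have diameter less than $d_0$, and call the result $D$. By equation~(\ref{e:loop}), its components are simply connected. Averaging over shifts of the grid, we may choose one for which the uncut pairs have measure at least $(1-\epsilon)W$. Here $\epsilon$ is as small as we wish if $r_0/d_0$ is small.

\subsection{Counting segments}

Choose a direction to call horizontal and a number $M\ge1$. The \emph{slope} of a segment is its horizontal displacement per unit height. A segment is \emph{steep} if its slope is in $[-M,M]$. Let $W_M$ be the measure of the steep uncut pairs counted in $W$.

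Choose a root point in each component of $D$. The maximal horizontal chord of $D$ through a point $z$ divides its component into two parts. The \emph{upper} part adjoins the chord from above and the \emph{lower} part from below. We say that $z$ \emph{points up} or \emph{points down} according to which part contains the root. Almost every $z$ does one or the other. We need two facts, together with their mirror images.

(i) If a segment in $D$ rises from $x$ to $z$, and $z$ points up, then so does $x$. Indeed, the chord of $x$ lies in the lower part for $z$. The chord of $z$ together with its upper part is thus a connected set that misses the chord of $x$. It lies in the upper part for $x$, because $z$ does.

(ii) If segments in $D$ rise from $x$ to two points of equal height, both pointing up, then these points share a chord. Otherwise each chord would lie in the lower part of the other. Their upper parts would then be disjoint and could not both contain the root.

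For $x$ pointing up, let $V_x$ be the set of points above $x$ that point up and are joined to $x$ by a steep segment in $D$. For $x$ pointing down, use the mirror definition. By (ii) and simple connectivity, the slopes of the points of $V_x$ at vertical distance $s$ from $x$ form an interval $J(s)$. By (i), these intervals shrink as $s$ grows. The area of $V_x$ out to vertical distance $S$ is
\begin{equation}
A_x(S)=\int_0^Ss\,|J(s)|\,ds .
\end{equation}
In particular, for any $h$, the points of $V_x$ whose vertical distance $S$ satisfies $A_x(S)\le h$ have area at most $h$.

Let $I$ be a steep segment in $D$ with midpoint $z$ and height $2S$. By (i), $z\in V_x$ for one endpoint $x$, namely the lower one if $z$ points up and the upper one if it points down. Set $A(I)=A_x(S)$. The other endpoint is $2z-x$, which gives a Jacobian of 4, and ordering the endpoints gives a factor of 2. So the pairs with $A(I)\le h$ have measure at most $8h\Phi$. Integrating over the steep uncut pairs,
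\begin{equation}
\label{e:A}
\int A(I)\ge\int_0^\infty(W_M-8h\Phi)_+\,dh=\frac{W_M^2}{16\Phi}.
\end{equation}

\subsection{Seeds that block a segment}

Let $I$ have slope $m$, and let $t$ denote vertical distance from $x$ in the direction of $z$. Let $\xi$ be horizontal offset from the line of $I$, counted positive on one chosen side. For $s\le S$, let $\Delta(s)$ be the distance from $m$ to the end of $J(s)$ on that side. The values of $\Delta(s)$ for the two sides add to $|J(s)|$. The wedge
\begin{equation}
\label{e:wedge}
0<t<s,\qquad 0\le\xi<t\,\Delta(s)
\end{equation}
is free.

For a general object take $M=1$, so that $\Delta\le2$. Consider a seed with $0<t<S/2$ and $0<\xi<t\Delta(2t)/7$. Let $\ell=\xi/\sqrt{1+m^2}$ be its distance from the line of $I$. The disk of radius $2\ell$ about the seed has heights between $3t/7$ and $11t/7$, and offsets at most $3\xi$. Its part on the chosen side therefore lies in the wedge~(\ref{e:wedge}) with $s=2t$.

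With probability $1/3$, the farthest point of $K_\theta$ is directed within $\pi/3$ of the normal toward the line. The object then reaches the line by size $2\ell$. Until its first contact with the line it stays in the wedge, so nothing stops it earlier, and the contact is on $I$. Adding the two sides,
\[
k(I)\ge\frac13\int_0^{S/2}\frac{t\,|J(2t)|}{7}\,dt=\frac{A(I)}{84}.
\]
Almost every segment is steep for exactly one of two perpendicular choices of the horizontal. Applying equation~(\ref{e:A}) to both choices gives
\[
\int k(I)\ge\frac{(1-\epsilon)^2W^2}{2688\,\Phi}.
\]
With $\epsilon\le1/20$ and equation~(\ref{e:vk}), this proves equation~(\ref{e:v}).

Now let $K$ be convex and symmetric. Fix $\theta$ and take the horizontal along a longest diameter of $K_\theta$. The object lies in a box $[-1,1]\times[-\kappa^2,\kappa^2]$ with $2\kappa^2\le\rho$. Take $M=1/\kappa$, and consider seeds with
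\[
0<t<\frac S{1+\kappa},\qquad
0<\xi<\frac{1-\kappa}{2+\kappa}\,t\,\Delta\big((1+\kappa)t\big).
\]
These have $\xi<Mt$. The object reaches the line by size $\xi$. Up to that size its heights are within $\kappa t$ of $t$, and its offsets are at most $(2+\kappa)\xi$. As before, it stays in the wedge, now with $s=(1+\kappa)t$, until it meets $I$. The area of these seeds on the two sides is
\[
\frac{1-\kappa}{(2+\kappa)(1+\kappa)^2}\,A(I).
\]
The average of $W_M$ over $\theta$ is at least $(2/\pi)(\arctan M)(1-\epsilon)W$. Equation~(\ref{e:A}) and Jensen's inequality then give $\avg v\ge[1/32-o(1)]w$ as $\rho$ and $\epsilon$ tend to zero.

\section{Spoke collisions}
\label{a:spoke}

A \emph{star of length $r$} consists of $2n$ segments of length $r$ leaving a center at equal angles. Let $E_r$ be the set of centers and angles $(z,\theta)$ for which this star is free. If $R>\sqrt2\,r$, then $(z,\theta)\in E_r$. Hence
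\begin{equation}
\label{e:dyadic}
\Phi\avg{R^2}\le C\sum_r r^2|E_r| ,
\end{equation}
where sums run over $r=2^{-j}<r_0/2$, and $|\cdot|$ now also averages over $\theta$. Call a center \emph{roomy} if some point within distance $r$ of it has $d\ge r/50$. Otherwise call it \emph{cramped}.

Choose a maximal $r/50$-separated set among the points with $d\ge r/50$. The disks of radius $r/100$ about these points are disjoint, and $d\ge r/100$ on them. The disks of radius $2r$ about the same points cover all roomy centers. So the roomy centers have area at most $C|\{d\ge r/100\}|$. Their total contribution to equation~(\ref{e:dyadic}) is at most $C\int d^2$.

We claim that if two free stars of length $r$ have centers a distance $\ell$ apart, with $2\pi r/n\le\ell\le r/100$, then both centers are roomy. Place the centers at $(\pm\ell/2,0)$, and let $x$ lie within $r/50$ of $(0,r/10)$. The point $x$ has height at least $0.08r$ and is within $r/8$ of both centers. So the triangle it forms with them has an acute angle of at least $5\ell/r$ at $x$.

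Increase each base angle by at most $\pi/n$, until both sides lie along spokes. The new triangle contains the old one, and its apex angle is acute and at least $4\ell/r$. By the law of sines its sides are shorter than $r$, so they are free. The same construction below the axis completes a free closed quadrilateral around $x$. By equation~(\ref{e:loop}), $x$ is in the pore space. Thus $d\ge r/50$ at $(0,r/10)$, which proves the claim.

Now fix $\theta$, and a line parallel to one of the spokes. By the claim, the cramped centers of $E_r$ in an interval of length $r/100$ on this line occupy length at most $2\pi r/n$. In an interval of length $r/2$ they occupy at most $100\pi r/n$.

Let $F_r$ be the set of $(x,\theta)$ for which the segment of length $r/2$ leaving $x$ in the direction of that spoke is free. Pair each cramped center with all points on the inner half of its spoke. These points belong to $F_r$. Counting the pairs in two ways shows that the cramped part of $E_r$ has measure at most $(200\pi/n)|F_r|$. Finally, $\sum_rr^2|F_r|\le CW$ by integration in polar coordinates. The cramped centers therefore contribute at most $CW/n$ to equation~(\ref{e:dyadic}), which proves equation~(\ref{e:spoke}).

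\end{document}
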